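\documentclass[letterpaper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\pr}{\partial}
\newcommand{\dom}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\newtheorem{thm}{Theorem}

\title{Boundary energies determine a fully anisotropic elasticity tensor in geometrically nonlinear elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of a general, position dependent elasticity tensor from static boundary measurements. We prove that the infimum of the stored energy of a St.~Venant--Kirchhoff body or membrane, known as a function of small boundary displacements, determines every component of the tensor (there are 21 in dimension three). The same is true for von K\'arm\'an plates, with large displacements. The tensor only has to be bounded, uniformly positive, and continuous almost everywhere. No material symmetry, analyticity, or closeness to a constant is required, and data on part of the boundary are allowed. The proof relies on the quadratic term of the strain, which is the same for all materials. In linear elasticity the corresponding question remains open.
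\end{abstract}

\section{Introduction}\label{introduction}

Let $\dom\subset\R^n$, $n\geq2$, be a bounded Lipschitz domain, and let $\Sym$ be the space of real symmetric $n\times n$ matrices, with inner product $E:E'=\mathrm{tr}(EE')$. By an \emph{elasticity tensor} we mean a measurable family $C(x)$ of self-adjoint operators on $\Sym$ such that, for some $\lambda>0$,
\begin{equation}\label{eq-convexity}
\lambda|E|^2\leq C(x)E:E\leq\lambda^{-1}|E|^2,\quad\forall x\in\dom,\ E\in\Sym.
\end{equation}
Write $e(u)=\frac12(\nabla u+\nabla u^T)$. In the linear theory, a displacement $h$ of the boundary produces the equilibrium
\begin{equation}\label{eq-linear}
\left\{\begin{array}{l}\nabla\cdot(Ce(u))=0,\\[5pt] u|_{\pr\dom}=h,\end{array}\right.
\end{equation}
which minimizes the energy $\frac12\int_\dom Ce(u):e(u)\dd x$. The elastic counterpart of Calder\'on's problem \cite{Ca} asks whether the minimal energy, as a function of $h$, determines $C$.

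For isotropic tensors, uniqueness was obtained in dimension three in \cite{NaUh}, \cite{EsRa} when the shear modulus is close to a constant, and in the plane in \cite{ImYa}. A proof for all smooth isotropic tensors in dimension three was announced in \cite{OA1}. Much less is known for anisotropic tensors. There are results on layer stripping for transversely isotropic media \cite{NaTaUh}, on linearized problems for plates \cite{Ik} and for transversely isotropic perturbations \cite{YaZh}, and on piecewise constant tensors \cite{CarHoNa}. The recently announced solution of the smooth anisotropic Calder\'on problem \cite{OA2} concerns a scalar equation and does not cover \eqref{eq-linear}. We are not aware of a global uniqueness theorem for general smooth tensors in any static model of elasticity, linear or not.

Inverse problems for nonlinear equations are usually treated by linearization, following \cite{Is}, and it is known that a nonlinearity can make a problem easier, see e.g.\ \cite{KuLaUh}. In static elasticity, the inverse problem for St.~Venant--Kirchhoff materials was introduced in \cite{NaSun}, in the isotropic case. Nonlinear laws that do not depend on position are recovered in \cite{JoKi}. For a general anisotropic material, linearization at the rest state only leads back to the open problem for \eqref{eq-linear}.

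Here we solve the anisotropic problem, in its energy form, for the basic geometrically nonlinear models. Fix $m\geq n$ and identify $\R^n$ with $\R^n\times\{0\}\subset\R^m$. The case $m=n$ describes a body and the case $n=2$, $m=3$ a membrane. The strain of a deformation $y:\dom\to\R^m$ is
\begin{equation}
E(y)=\tfrac12(\nabla y^T\nabla y-I).
\end{equation}
Let $W:\dom\times\Sym\to\R$ be a Carath\'eodory function such that, for each $x$,
\begin{equation}\label{eq-W}
\begin{gathered}
\tfrac{\lambda}{2}|E|^2\leq W(x,E)\leq\tfrac{1}{2\lambda}|E|^2,\\
W(x,E)=\tfrac12C(x)E:E+o(|E|^2)\quad\text{as }E\to0.
\end{gathered}
\end{equation}
The St.~Venant--Kirchhoff material is $W=\frac12CE:E$. Let $\Gamma\subset\pr\dom$ be nonempty and relatively open. We displace $\Gamma$ by $h\in C^\infty(\R^n;\R^n)$, leave the rest of the boundary free, and record
\begin{equation}\label{eq-energy}
\mathcal E_W(h)=\inf\left\{\int_\dom W(x,E(y))\dd x:\ y\in W^{1,4}(\dom;\R^m),\ y|_\Gamma=x+h\right\}.
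\end{equation}

Call a straight line \emph{clear} if it does not meet $\pr\dom\setminus\Gamma$, and let $\dom_\Gamma$ be the set of points of $\dom$ that lie on a clear line. Being clear is an open condition, so $\dom_\Gamma$ is open. We have $\dom_\Gamma=\dom$ when $\Gamma=\pr\dom$, and also, for instance, when $\dom$ is a cylinder and $\Gamma$ consists of its two ends. Our main result is the following.

\begin{thm}\label{thm-main}
Let $W_1,W_2$ satisfy \eqref{eq-W} with elasticity tensors $C_1,C_2$. Suppose that for each $h$ we have $\mathcal E_{W_1}(\epsilon h)=\mathcal E_{W_2}(\epsilon h)$ for all sufficiently small $\epsilon>0$. Then:
\begin{enumerate}
\item[(a)] for almost every $x\in\dom_\Gamma$ and all $\theta\in\R^n$,
\[
C_1(x)^{-1}(\theta\otimes\theta):(\theta\otimes\theta)=C_2(x)^{-1}(\theta\otimes\theta):(\theta\otimes\theta);
\]
\item[(b)] $C_1(x)=C_2(x)$ at every $x\in\dom_\Gamma$ at which both tensors are continuous.
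\end{enumerate}
In particular, if $\Gamma=\pr\dom$ and the tensors are continuous almost everywhere, then $C_1=C_2$ almost everywhere in $\dom$.
\end{thm}

Part (a) says that Young's modulus is determined in every direction, for tensors that are merely measurable. Part (b) covers continuous tensors, and also composites and polycrystals whose unknown interfaces have measure zero.

Next let $n=2$, and let $D$ be a second elasticity tensor, the bending stiffness. A von K\'arm\'an plate with in-plane displacement $u$ and deflection $w$ has strain $E(u,w)=e(u)+\frac12\nabla w\otimes\nabla w$. Its minimal energy is
\begin{equation}\label{eq-plate}
\mathcal P_{C,D}(h)=\inf\frac12\int_\dom\left[CE(u,w):E(u,w)+D\nabla^2w:\nabla^2w\right]\dd x,
\end{equation}
taken over $u\in H^1(\dom;\R^2)$ and $w\in H^2(\dom)$ with $u=h$, $w=0$, $\nabla w=0$ on $\Gamma$.

\begin{thm}\label{thm-plate}
If $\mathcal P_{C_1,D_1}=\mathcal P_{C_2,D_2}$, then conclusions (a) and (b) of Theorem \ref{thm-main} hold.
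\end{thm}

The tensors $D_j$ need not be known. For the classical plate, $D$ is a known multiple of $C$, so it is determined as well.

The meaning of the data deserves a comment. As in \cite{LeRa}, no orientation constraint is imposed in \eqref{eq-energy}. When $m=n$ our proof uses this freedom, since its minimizing sequences fold. Thus $\mathcal E_W$ is not the same measurement as the displacement-to-traction map of the small classical solutions. For membranes and plates the folds are replaced by ordinary wrinkles, and in \eqref{eq-plate} the infimum is attained by a weak solution of the von K\'arm\'an equations.

For the small classical solutions we have only a partial result. Let $m=n$, and let $\pr\dom$ and $C$ be smooth. By Schauder theory and the implicit function theorem, for $f$ near the identity in $C^{2,1/2}(\pr\dom)$ the problem
\begin{equation}\label{eq-SVK}
\left\{\begin{array}{l}\nabla\cdot(\nabla y\,CE(y))=0,\\[5pt] y|_{\pr\dom}=f,\end{array}\right.
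\end{equation}
has a unique solution near the identity in $C^{2,1/2}(\overline\dom)$, which depends smoothly on $f$. Set $\Lambda_C(f)=\nabla y\,(CE(y))\nu|_{\pr\dom}$.

\begin{thm}\label{thm-classical}
Let $n\geq3$, let $\pr\dom$ be smooth, and let $C_1,C_2\in C^\infty(\overline\dom)$ be elasticity tensors with $C_j(x)I=\gamma_jI$ for some constants $\gamma_j$. If $\Lambda_{C_1}=\Lambda_{C_2}$ near the identity, then $C_1=C_2$.
\end{thm}

When $n=3$ this hypothesis leaves 15 of the 21 components arbitrary. It holds, for example, for a cubic crystal whose orientation varies smoothly.

Our starting point is an idea of C\^arstea \cite{Car}, who recovers the matrix $\gamma$ in $\nabla\cdot(\gamma\nabla u+|\nabla u|^{p-2}\nabla u)=0$. He scales the data until the known nonlinear term dominates. The interior field is then known to leading order, and the unknown coefficient enters the next order linearly. Perturbing an affine background supplies the missing components.

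In elasticity a known nonlinear term is already present: it is the quadratic part of the strain. In a suitable scaling limit this term forces the stress to be positive semidefinite, whatever the material. For certain loads the constraint leaves exactly one stress field, a fan of straight rays. Its energy is linear in $C^{-1}$, and this gives (a). Such stresses have rank one, so they cannot detect the remaining components (six when $n=3$). To reach these we pinch a thin band of parallel rays. The stress is then no longer known, but we prove that its $2\times2$ minor concentrates at the pinch, for any bounded measurable tensor. This is the main step of the proof.

Several ingredients are taken from elsewhere. The limit model is that of tension field theory \cite{St}, and its derivation by relaxation goes back to \cite{Pi}, \cite{LeRa}, \cite{CoMaMu}. We include proofs adapted to our hypotheses. Up to a sign it is also the no-tension model of masonry \cite{GiGi}, \cite{De}, so we obtain uniqueness for that model too. We use the correspondence between positive divergence-free tensors and gas flows, see \cite{Se}. Combining an energy comparison with concentrating fields is the strategy of localized potentials \cite{Ge}. A reduction to line integrals by large data asymptotics appears, for a different equation, in \cite{Lin}.

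Section \ref{limit-model} introduces the limit model and its dual. Sections \ref{small-asymptotics} and \ref{large-asymptotics} derive it from \eqref{eq-energy} and \eqref{eq-plate}. Theorems \ref{thm-main} and \ref{thm-plate} are proved in section \ref{proof-main}, and Theorem \ref{thm-classical} in section \ref{proof-classical}.

\section{Elasticity without compression}\label{limit-model}

Let $H=L^2(\dom;\Sym)$, with inner product $(\cdot,\cdot)$, and let $H_+$ be the cone of fields that are positive semidefinite almost everywhere. Write $A=C^{-1}$; it also satisfies \eqref{eq-convexity}. Let $X$ be the space of $\R^n$-valued fields with zero trace on $\Gamma$, of class $W^{1,4}$ in the setting of Theorem \ref{thm-main} and of class $H^1$ in that of Theorem \ref{thm-plate}. Define
\begin{equation}\label{eq-Q}
\Phi(E)=\inf_{M\in H_+}\tfrac12(C(E+M),E+M),\qquad Q_C(h)=\inf_{\varphi\in X}\Phi(e(h+\varphi)).
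\end{equation}
The function $\Phi$ is convex and locally bounded on $H$, hence continuous. Its convex conjugate is
\[
\Phi^*(S)=\tfrac12(AS,S)+\sup_{M\in H_+}\left[-(S,M)\right],
\]
which equals $\frac12(AS,S)$ on $H_+$ and $+\infty$ elsewhere.

By the Fenchel--Rockafellar theorem \cite[Theorem 1.12]{Br}, if $\Psi$ is a finite continuous convex function on $H$ and $Y\subset H$ is a linear subspace, then $\inf_Y\Psi=\max_{Y^\perp}(-\Psi^*)$. Taking $\Psi=\Phi(e(h)+\cdot)$ and $Y=e(X)$ gives
\begin{equation}\label{eq-dual1}
Q_C(h)=\max\left\{(S,e(h))-\tfrac12(AS,S):\ S\in H_+,\ S\perp e(X)\right\}.
\end{equation}

A \emph{test stress} is a smooth field $S^0$ of positive semidefinite matrices, defined near $\overline\dom$, which is divergence free and vanishes on $\pr\dom\setminus\Gamma$. Integration by parts shows that $S^0\perp e(X)$. The positive stresses with the same boundary traction as $S^0$ form the set
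\begin{equation}\label{eq-K}
\mathcal K(S^0)=\left\{S\in H_+:\ (S-S^0,e(h))=0\quad\forall h\in C^\infty(\R^n;\R^n)\right\}.
\end{equation}
The condition in \eqref{eq-K} says that $S-S^0$, extended by zero outside $\dom$, is divergence free in $\R^n$. Note that $\mathcal K(S^0)$ contains $S^0$ and does not depend on $C$. Let
\begin{equation}\label{eq-J}
J_C(S^0)=\min_{S\in\mathcal K(S^0)}\tfrac12(AS,S).
\end{equation}
Since $S^0\perp e(X)$ and smooth fields are dense in $H^1(\dom;\R^n)$,
\begin{equation}\label{eq-dual2}
\sup_h\left[(S^0,e(h))-Q_C(h)\right]=\sup_{u\in H^1}\left[(S^0,e(u))-\Phi(e(u))\right]=J_C(S^0).
\end{equation}
The last equality is the duality theorem with $\Psi=\Phi-(S^0,\cdot)$ and $Y=e(H^1)$. Thus $Q_C$ determines $J_C$.

\section{Small data asymptotics for bodies and membranes}\label{small-asymptotics}

In this section we prove that
\begin{equation}\label{eq-limit1}
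\lim_{\epsilon\to0^+}\epsilon^{-2}\mathcal E_W(\epsilon h)=Q_C(h).
\end{equation}

For the lower bound, let $S$ be a maximizer in \eqref{eq-dual1}. Write a competitor for $\mathcal E_W(\epsilon h)$ as $y=x+\epsilon v$, and let $u$ consist of the first $n$ components of $v$. Then $u-h\in X$ and
\begin{equation}\label{eq-strain}
\epsilon^{-1}E(y)=e(u)+\tfrac\epsilon2\nabla v^T\nabla v.
\end{equation}
The last term belongs to $H_+$, so $\epsilon^{-1}(S,E(y))\geq(S,e(h))$. It follows that
\[
\epsilon^{-2}\mathcal E_W(\epsilon h)\geq(S,e(h))-\int_\dom g_\epsilon\dd x,\qquad
g_\epsilon(x)=\sup_{B\in\Sym}\left[S(x):B-\epsilon^{-2}W(x,\epsilon B)\right].
\]
By \eqref{eq-W}, $0\leq g_\epsilon\leq|S|^2/(2\lambda)$, and the supremum can be restricted to $|B|\leq2|S(x)|/\lambda$. Hence $g_\epsilon\to\frac12AS:S$ pointwise. Dominated convergence gives $\liminf\epsilon^{-2}\mathcal E_W(\epsilon h)\geq Q_C(h)$.

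For the upper bound we use a lamination argument as in \cite{Pi}, \cite{LeRa}. Given $G\in\Sym$, $F\in\R^{m\times n}$, and a cube $U$, set
\[
d_G(F)=\inf_{\varphi\in W_0^{1,\infty}(U;\R^m)}\frac1{|U|}\int_U\left|(F+\nabla\varphi)^T(F+\nabla\varphi)-G\right|^2\dd x.
\]
This is the quasiconvex envelope of $F\mapsto|F^TF-G|^2$. It does not depend on $U$, and it is convex along rank one lines \cite[Theorems 6.9 and 5.3]{Da}. We claim that
\begin{equation}\label{eq-fold}
d_G(F)=0\quad\text{whenever }F^TF\leq G.
\end{equation}
Write $G-F^TF=\sum_{i=1}^lb_i\otimes b_i$ with $b_i\neq0$, and use induction on $l$. The case $l=0$ is clear. Let $b=b_l$. As $m\geq n$, there are $a\in\R^m\setminus\{0\}$ and $s\in\R$ with $F^Ta=sb$. Then
\[
(F+ta\otimes b)^T(F+ta\otimes b)=F^TF+(2st+|a|^2t^2)\,b\otimes b.
\]
The equation $2st+|a|^2t^2=1$ has roots $t_-<0<t_+$. By the induction hypothesis $d_G(F+t_\pm a\otimes b)=0$, and convexity in $t$ gives \eqref{eq-fold}.

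Now fix $u\in h+X$, $M\in H_+$, and $\epsilon>0$, and put $y_0=x+\epsilon u$. Choose $F_j\to\nabla y_0$ in $L^4$ and $M_j\to M$ in $L^2$, with $M_j\in H_+$, such that $F_j,M_j$ are constant on each of finitely many disjoint cubes in $\dom$ and vanish elsewhere. Applying \eqref{eq-fold} on each cube, we obtain $\varphi_j\in W_0^{1,\infty}(\dom;\R^m)$ with
\[
(F_j+\nabla\varphi_j)^T(F_j+\nabla\varphi_j)-F_j^TF_j-2\epsilon M_j\to0\quad\text{in }L^2.
\]
In particular $\nabla\varphi_j$ is bounded in $L^4$. Therefore $E(y_0+\varphi_j)\to E(y_0)+\epsilon M$ in $L^2$.

Taking $j$ large for each $\epsilon$ and using \eqref{eq-strain}, we find competitors $y_\epsilon$ for $\mathcal E_W(\epsilon h)$ such that $\epsilon^{-1}E(y_\epsilon)\to e(u)+M$ in $L^2$. By \eqref{eq-W} and Vitali's theorem,
\[
\epsilon^{-2}\int_\dom W(x,E(y_\epsilon))\dd x\to\tfrac12(C(e(u)+M),e(u)+M).
\]
The infimum of the right hand side over $u$ and $M$ is $Q_C(h)$. This proves \eqref{eq-limit1}.

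\section{Large data asymptotics for plates}\label{large-asymptotics}

For plates the same limit is reached with large data:
\begin{equation}\label{eq-limit2}
\lim_{\epsilon\to0^+}\epsilon^{2}\mathcal P_{C,D}(\epsilon^{-1}h)=Q_C(h).
\end{equation}
Replacing $(u,w)$ by $(\epsilon^{-1}u,\epsilon^{-1/2}w)$ shows that $\epsilon^{2}\mathcal P_{C,D}(\epsilon^{-1}h)=\mathcal P_{C,\epsilon D}(h)$. As $\epsilon\to0$ this decreases to the infimum of $\frac12(CE(u,w),E(u,w))$ over the pairs admitted in \eqref{eq-plate}. Since $\nabla w\otimes\nabla w\in H_+$, that infimum is at least $Q_C(h)$.

For the reverse inequality we use corrugations of Nash--Kuiper type, cf.\ \cite{CoMaMu}, \cite{LePa}. Let $u\in h+X$, $w,a\in C_c^\infty(\dom)$, and $b\in\R^2$. For large $N$ put
\begin{align*}
\tilde w&=w+\frac{2a}N\sin(Nb\cdot x),\\
\tilde u&=u-\frac{2a}N\sin(Nb\cdot x)\nabla w-\frac{a^2}{2N}\sin(2Nb\cdot x)\,b.
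\end{align*}
Then $\tilde u\in h+X$, $\tilde w\in C_c^\infty(\dom)$, and, uniformly in $\dom$,
\[
E(\tilde u,\tilde w)=E(u,w)+a^2\,b\otimes b+O(N^{-1}).
\]
Finite sums of fields $a^2\,b\otimes b$ are dense in $H_+$. Starting from $w=0$ and repeating this step, we can therefore approximate any $e(u)+M$, $M\in H_+$, in $L^2$ by strains of admissible pairs. This proves \eqref{eq-limit2}.

\section{Proof of Theorems \ref{thm-main} and \ref{thm-plate}}\label{proof-main}

Under the hypotheses of either theorem, \eqref{eq-limit1} or \eqref{eq-limit2} gives $Q_{C_1}=Q_{C_2}$. By \eqref{eq-dual2},
\begin{equation}\label{eq-same-J}
J_{C_1}(S^0)=J_{C_2}(S^0)\quad\text{for every test stress }S^0.
\end{equation}
Set $A_j=C_j^{-1}$ and $R=A_2-A_1$, and extend these tensors by zero outside $\dom$.

\subsubsection*{The first family of test stresses: fans}

Fix $z\notin\overline\dom$ and use polar coordinates $x=z+r\theta$. For any locally integrable scalar function $\tau$ we have, away from $z$,
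\begin{equation}\label{eq-radial}
\nabla\cdot(\tau\,\theta\otimes\theta)=r^{1-n}\pr_r(r^{n-1}\tau)\,\theta.
\end{equation}
Let $\chi\geq0$ be a smooth function on the unit sphere, supported in the open set of directions $\theta$ for which $z+\R\theta$ is clear. Then
\[
S^0=\chi(\theta)\,r^{1-n}\,\theta\otimes\theta
\]
is a test stress.

We claim that $\mathcal K(S^0)=\{S^0\}$. Choose $h$ equal to $\theta=\nabla|x-z|$ near $\overline\dom$, so that $e(h)=r^{-1}(I-\theta\otimes\theta)$. Any $S\in\mathcal K(S^0)$ satisfies $(S,e(h))=(S^0,e(h))=0$. Since $S$ is positive semidefinite, it must be a multiple of $\theta\otimes\theta$ almost everywhere. The zero extension of $S-S^0$ is thus a divergence free field $\tau\,\theta\otimes\theta$ with compact support in $\R^n\setminus\{z\}$. By \eqref{eq-radial}, $\tau=0$, which proves the claim.

Let $\alpha(x,\theta)=R(x)(\theta\otimes\theta):(\theta\otimes\theta)$. By the claim, \eqref{eq-same-J} becomes
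\[
\int_{|\theta|=1}\chi(\theta)^2\int_0^\infty\alpha(z+r\theta,\theta)\,r^{1-n}\dd r\dd\theta=0.
\]
Hence, for every $z\notin\overline\dom$, the inner integral vanishes for almost every $\theta$ such that $z+\R\theta$ is clear. Choose $L$ with $\overline\dom\subset\{|x|<L\}$, and write $z=z'-s\theta$ with $z'\perp\theta$. By Fubini's theorem, for almost every $\theta$ and almost every clear line $z'+\R\theta$,
\[
\int_{-L}^L\alpha(z'+t\theta,\theta)\,(s+t)^{1-n}\dd t=0\quad\text{for almost every }s>L.
\]
Expand $(1+t/s)^{1-n}$ in powers of $t/s$. None of the coefficients is zero, so all moments of $t\mapsto\alpha(z'+t\theta,\theta)$ vanish. This function is therefore zero almost everywhere.

It follows that, for almost every $x\in\dom_\Gamma$, the homogeneous polynomial $\alpha(x,\cdot)$ vanishes on a set of directions of positive measure. So
\begin{equation}\label{eq-young}
R(x)(\theta\otimes\theta):(\theta\otimes\theta)=0\quad\text{for a.e.\ }x\in\dom_\Gamma\text{ and all }\theta\in\R^n.
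\end{equation}
This is conclusion (a).

\subsubsection*{The second family of test stresses: pinched bands}

Let $x_0\in\dom_\Gamma$ be a point at which $C_1$ and $C_2$ are continuous. Then \eqref{eq-young} also holds at $x_0$. Take any orthonormal basis $e_1,\dots,e_n$ such that $x_0+\R e_1$ is clear, and write $x=(x_1,x')=(x_1,x_2,x'')$. Call $S\in\Sym$ \emph{planar} if its entries outside the upper left $2\times2$ block vanish. For planar $S$ we write $\det S$ for the determinant of that block.

A quadratic form on symmetric $2\times2$ matrices that vanishes on matrices of rank one is a multiple of the determinant. So, wherever \eqref{eq-young} holds,
\begin{equation}\label{eq-kappa}
RS:S=2\kappa\det S\quad\text{for planar }S,\qquad\text{where }\kappa=R(e_1\otimes e_1):(e_2\otimes e_2).
\end{equation}
We will show that $\kappa(x_0)=0$.

Suppose not. After exchanging $C_1$ and $C_2$ if necessary, we have $\kappa\leq-c<0$ in a ball in $\dom$ around $x_0$. Let $a=A_1(e_1\otimes e_1):(e_1\otimes e_1)\geq0$, and apply the Lebesgue differentiation theorem to the bounded function $x'\mapsto a(\cdot,x')\in L^2(\R)$. It allows us to place the origin in that ball in such a way that the $x_1$-axis is clear and
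\begin{equation}\label{eq-Lebesgue}
\lim_{\delta\to0}\delta^{1-n}\int_{|x'|<3\delta}|a(x_1,x')-a(x_1,0)|^2\dd x=0.
\end{equation}
Since $\kappa$ is bounded, there is $c'>0$ such that $\kappa\leq-c+c'|x|^2$ in $\dom$.

We will construct a test stress $S^0$ such that the minimizer $S$ in the definition of $J_{C_1}(S^0)$ is planar, vanishes in $\dom\setminus\dom_\Gamma$, and satisfies
\begin{equation}\label{eq-goal}
c'\int_\dom|x|^2\det S\dd x<c\int_\dom\det S\dd x.
\end{equation}
This $S$ is also a competitor for $J_{C_2}(S^0)$. Since $\det S\geq0$, we then get from \eqref{eq-kappa}
\begin{equation}\label{eq-contradiction}
J_{C_2}(S^0)\leq\tfrac12(A_2S,S)=J_{C_1}(S^0)+\int_\dom\kappa\det S\dd x<J_{C_1}(S^0),
\end{equation}
in contradiction with \eqref{eq-same-J}.

\paragraph{Step 1: the band.}
Choose $L>1$ with $\overline\dom\subset\{|x|<L\}$. Fix nonnegative functions $\rho_0\in C_c^\infty(-2,2)$ and $\mu\in C_c^\infty(-1,1)$, with $\rho_0(q)=1+q^2$ on $[-1,1]$ and $\mu\not\equiv0$. Let $\beta=-\mu'/\rho_0\in C_c^\infty(-1,1)$. For $0<\sigma<1$ let $k$ be a smooth convex function with $k(t)=|t|$ for $|t|\geq\sigma$. Note that $0\leq k\leq L$ on $[-L,L]$. Put
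\[
Y(t,q)=q+k(t)\beta(q),\quad|t|\leq L,\ q\in\R.
\]
After multiplying $\mu$ by a small constant we have $\pr_qY\geq\frac12$. Then $Y(t,\cdot)$ is a diffeomorphism of $\R$, equal to the identity outside $(-1,1)$. Define smooth functions of $(t,s)$ by
\[
\rho=\frac{\rho_0(q)}{\pr_qY},\qquad v=\pr_tY,\qquad p=k''(t)\mu(q),\qquad\text{at }s=Y(t,q).
\]
The function $\rho(t,\cdot)$ depends on $t$ and $\sigma$ only through $k(t)\in[0,L]$, and it tends to $\rho_0$ in $C^2$ as the constant multiplying $\mu$ tends to zero. We fix that constant, independently of $\sigma$, so that
\begin{equation}\label{eq-rho-convex}
\pr_s^2\rho\geq0\quad\text{for }|s|\leq1,\ |t|\leq L.
\end{equation}

By the definition of $\rho$, and because $\rho_0\pr_t^2Y+k''\mu'=0$, the equations of gas dynamics hold:
\begin{equation}\label{eq-gas}
\pr_t\rho+\pr_s(\rho v)=0,\qquad\pr_t(\rho v)+\pr_s(\rho v^2+p)=0.
\end{equation}
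Let $\chi\geq0$, $\chi\not\equiv0$, be smooth and supported in the unit ball of $\R^{n-2}$. (If $n=2$, the variable $x''$ and the factor $\chi$ are omitted.) For small $\delta>0$ define, in the slab $|x_1|<L$, the planar field
\begin{equation}\label{eq-band}
S^0(x)=\chi(x''/\delta)\begin{pmatrix}\rho&\delta\rho v\\ \delta\rho v&\delta^2(\rho v^2+p)\end{pmatrix}(x_1,x_2/\delta).
\end{equation}
It is positive semidefinite, and it is divergence free by \eqref{eq-gas}. It is supported in the tube $|x'|<3\delta$, which consists of clear lines when $\delta$ is small. So $S^0$ is a test stress.

We use the notation
\[
Z=\{|x_1|<L,\ |x_2|\leq\delta,\ |x''|\leq\delta\},\qquad\av{f}=\delta^{1-n}\int_Zf\dd x.
\]
The function $\det S^0=\delta^2\chi^2\rho p$ is supported in $Z\cap\{|x_1|\leq\sigma\}$, which lies in $\dom$ for small $\sigma$ and $\delta$. Since $\int k''=2$ and $\rho\dd s=\rho_0\dd q$,
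\begin{equation}\label{eq-mass0}
\av{\det S^0}=c_0\delta^2,\qquad c_0=2\int\chi^2\int\rho_0\mu>0.
\end{equation}
Below, $K$ denotes constants independent of $\sigma$ and $\delta$. The symbols $O$ and $o$ refer to $\delta\to0$ with $\sigma$ fixed.

\paragraph{Step 2: the shape of the minimizer.}
Let $S$ be the minimizer for $J_{C_1}(S^0)$, and let $T$ be $S-S^0$ extended by zero. We extend $S$ to the slab as $S^0+T$. It remains positive semidefinite and divergence free.

Linear fields $h$ in \eqref{eq-K} give $\int T\dd x=0$. For $j\geq3$ this means $\int_\dom S_{jj}\dd x=0$, so by positivity $S$ and $T$ are planar. For almost every $x''$, the field $T(\cdot,\cdot,x'')$ is then a symmetric, divergence free, compactly supported $L^2$ field in $\R^2$. Hence it has an Airy function $\psi(\cdot,\cdot,x'')\in H^2(\R^2)$:
\[
T_{11}=\pr_2^2\psi,\qquad T_{12}=-\pr_1\pr_2\psi,\qquad T_{22}=\pr_1^2\psi.
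\]
We normalize $\psi$ to have compact support in $(-L,L)^2$. It is the second primitive of $T_{11}$ in $x_2$, so it is measurable in all variables.

Where $|x_2|>\delta$ or $|x''|>\delta$ we have $S^0_{22}=0$, and so $\pr_1^2\psi=S_{22}\geq0$. A compactly supported convex function of $x_1$ is zero. Thus $\psi$ and $T$ are supported in $Z$. In particular $S$ vanishes in $\dom\setminus\dom_\Gamma$, and $\det S$ vanishes outside $Z\cap\dom$.

Next we show that
\begin{equation}\label{eq-psi-positive}
\psi\geq0\quad\text{for }|x_1|\geq\sigma.
\end{equation}
Fix $x''$ as above, and let $\phi$ be a smooth Airy function of $S^0(\cdot,\cdot,x'')$ in the strip $|x_1|<L$. The Hessian of the continuous function $\phi+\psi$ is the cofactor matrix of $S$, so $\phi+\psi$ is convex. The region $\sigma\leq x_1<L$ is filled by the straight segments $x_2=\delta Y(x_1,q)$, $q\in\R$. Such a segment has direction $\ell=(1,\delta v)$, and on it $S^0=\chi\rho\,\ell\otimes\ell$. Therefore $\ell\cdot\nabla^2\phi\,\ell=\ell^\perp\cdot S^0\ell^\perp=0$, and $\phi$ is affine along the segment. So $\psi$ is convex along it. Since $\psi$ vanishes near the end $x_1=L$, it is nonnegative on the whole segment. The region $x_1\leq-\sigma$ is treated in the same way.

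\paragraph{Step 3: the minimizer is close to the band.}
Minimality gives $(A_1S,S)\leq(A_1S^0,S^0)$, and hence
\begin{equation}\label{eq-minimality}
\lambda\av{|T|^2}\leq\av{A_1T:T}\leq-2\av{A_1S^0:T}.
\end{equation}
In particular $\av{|T|^2}=O(1)$. From $\av{T}=0$ and \eqref{eq-band} we get $\av{S_{11}}=O(1)$ and $\av{S_{22}}=O(\delta^2)$. Both entries are nonnegative and $S_{12}^2\leq S_{11}S_{22}$, so
\[
\av{|T_{12}|+|T_{22}|}=O(\delta).
\]
Also, $S^0=S^0_{11}\,e_1\otimes e_1+O(\delta)$ uniformly, with $0\leq S^0_{11}\leq K$. Together with \eqref{eq-Lebesgue} these facts give
\begin{equation}\label{eq-leading}
\av{A_1S^0:T}=\av{a(x_1,0)\,S^0_{11}T_{11}}+o(1).
\end{equation}
For almost every $(x_1,x'')$ with $|x_1|\geq\sigma$, two integrations by parts yield
\[
\int S^0_{11}T_{11}\dd x_2=\int(\pr_2^2S^0_{11})\,\psi\dd x_2\geq0,
\]
by \eqref{eq-rho-convex}, \eqref{eq-psi-positive}, and the fact that $\psi=0$ for $|x_2|>\delta$. By the Cauchy--Schwarz inequality, the region $|x_1|<\sigma$ contributes at most $K\sigma^{1/2}\av{|T|^2}^{1/2}$, in absolute value, to the right hand side of \eqref{eq-leading}. So \eqref{eq-minimality} gives $\lambda\av{|T|^2}\leq K\sigma^{1/2}\av{|T|^2}^{1/2}+o(1)$, and therefore
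\begin{equation}\label{eq-close}
\limsup_{\delta\to0}\av{|T|^2}\leq K\sigma.
\end{equation}

\paragraph{Step 4: the determinant concentrates.}
Since $\det S^0$ is of size $\delta^2$, the bound \eqref{eq-close} alone does not locate $\det S$. We also use the divergence structure of the determinant. With $\nabla$ acting in $(x_1,x_2)$,
\[
\det S-\det S^0=\tfrac12(S+S^0):\nabla^2\psi.
\]
On almost every slice, the symmetric field $S+S^0$ is divergence free. Test it with the compactly supported $H^1$ field $f\nabla\psi-\psi\nabla f$, where $f$ is smooth, and integrate in $x''$. The result is
\[
\av{f\,(\det S-\det S^0)}=\tfrac12\av{\psi\,(S+S^0):\nabla^2f}.
\]
For $f=1$ and $f=x_1^2$ we obtain, using \eqref{eq-mass0},
\[
\av{\det S}=c_0\delta^2,\qquad\av{x_1^2\det S}\leq c_0\delta^2\sigma^2+\av{\psi\,(2S^0_{11}+T_{11})}.
\]
Poincar\'e's inequality in $x_2\in(-\delta,\delta)$, applied twice, gives $\av{\psi^2}^{1/2}\leq4\delta^2\av{T_{11}^2}^{1/2}$. Since $|x'|^2\leq2\delta^2$ in $Z$, it follows from \eqref{eq-close} that
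\[
\limsup_{\delta\to0}\frac{\int_\dom|x|^2\det S\dd x}{\int_\dom\det S\dd x}\leq\sigma^2+K\sigma^{1/2}.
\]
Choosing first $\sigma$ and then $\delta$ small, we obtain \eqref{eq-goal}, and with it the contradiction \eqref{eq-contradiction}. Hence $\kappa(x_0)=0$.

\medskip

We can now finish the proof. The vector $e_2$ was any unit vector orthogonal to $e_1$. By \eqref{eq-kappa} and polarization,
\[
R(x_0)(e_1\otimes e_1):(\xi\otimes\xi)=0\quad\text{for all }\xi\in\R^n,
\]
that is, $R(x_0)(e_1\otimes e_1)=0$. The vector $e_1$ ranges over a nonempty open set of directions, and the corresponding matrices $e_1\otimes e_1$ span $\Sym$. So $R(x_0)=0$. This proves (b), and with it Theorems \ref{thm-main} and \ref{thm-plate}.

\section{Proof of Theorem \ref{thm-classical}}\label{proof-classical}

Here we follow \cite{Car} more closely, using affine backgrounds and the exponentials of \cite{Ca}. For $z$ near $1$, the dilation $y=zx$ solves \eqref{eq-SVK} for $C_j$, with traction $\frac12z(z^2-1)\gamma_j\nu$. So $\gamma_1=\gamma_2=:\gamma>0$. Linearizing \eqref{eq-SVK} at this solution, for $z>1$, and dividing by $\frac12\gamma(z^2-1)$ gives
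\begin{equation}\label{eq-pencil}
\nabla\cdot(\nabla v+\tau C_je(v))=0,\qquad\tau=\frac{2z^2}{\gamma(z^2-1)}.
\end{equation}

Let $V,V'$ be vector fields on $\R^n$ with harmonic components. For every $\tau>-\lambda$ the system \eqref{eq-pencil} is coercive. It has a unique solution $v_j(\tau)\in V+H_0^1(\dom)$, which is real analytic in $\tau$, and $v_j(0)=V$. Pairing its conormal derivative with $V'$ gives
\[
\int_\dom\nabla V:\nabla V'\dd x+\tau\int_\dom C_je(v_j(\tau)):e(V')\dd x.
\]
Since $\Lambda_{C_1}=\Lambda_{C_2}$, this quantity is independent of $j$ for all large $\tau$. By analyticity the same holds for all $\tau>-\lambda$. Differentiating at $\tau=0$, where the known term dominates, we get
\begin{equation}\label{eq-identity}
\int_\dom(C_1-C_2)e(V):e(V')\dd x=0.
\end{equation}
By bilinearity, $V$ and $V'$ may be complex valued.

Fix $\xi\neq0$ and put $\omega=\xi/|\xi|$. Let $B=\int_\dom(C_1-C_2)e^{i\xi\cdot x}\dd x$. We regard $B$ as a four-linear form on $\mathbb C^n$. It is symmetric in its first two arguments, in its last two arguments, and under exchange of the two pairs. Moreover $BI=0$. Let $N(a,b)=B(a,\omega,b,\omega)$, which is symmetric.

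For a unit vector $\eta\perp\omega$ put $\zeta_\pm=\frac12|\xi|(\omega\pm i\eta)$, and insert $V=ae^{i\zeta_+\cdot x}$, $V'=be^{i\zeta_-\cdot x}$ in \eqref{eq-identity}. Separating the parts even and odd in $\eta$ gives, for all $a,b$,
\begin{align}
B(a,\eta,b,\eta)&=-N(a,b),\label{eq-even}\\
B(a,\eta,b,\omega)&=B(a,\omega,b,\eta).\label{eq-odd}
\end{align}

These identities imply $B(\omega,\omega,\eta,\eta)=N(\eta,\eta)=-N(\omega,\omega)$. So
\[
0=\omega\cdot(BI)\omega=(2-n)N(\omega,\omega).
\]
Hence $N(\omega,\omega)=0$, and $N$ vanishes on $\omega^\perp\times\omega^\perp$. If $\eta'$ is a unit vector orthogonal to $\omega$ and $\eta$, then \eqref{eq-even} and its polarization in $\eta$ give
\[
B(\omega,\eta,\eta',\eta')=-B(\omega,\eta',\eta,\eta')=N(\omega,\eta).
\]
Also $B(\omega,\eta,\omega,\omega)=N(\omega,\eta)=-B(\omega,\eta,\eta,\eta)$. Summing over an orthonormal basis,
\[
0=\omega\cdot(BI)\eta=(n-2)N(\omega,\eta).
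\]
We conclude that $N=0$.

By \eqref{eq-odd}, the form $(a,b)\mapsto B(a,\eta,b,\omega)$ is symmetric. It vanishes for $a=\omega$ because $N=0$, and for $a=b\perp\omega$ by \eqref{eq-even}. So it is zero. Altogether, $B(a,q,b,q)=0$ for all $a,b,q$. Thus $B$ is antisymmetric in its second and fourth arguments and symmetric in its first and second, which forces $B=0$. As $\xi\neq0$ was arbitrary, $C_1=C_2$. Theorem \ref{thm-classical} is proved.

\end{document}
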